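\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\G}{\mathsf{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\zz}{\mathsf{ZZ}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dfn}{\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ex}{ex}
\allowdisplaybreaks

\title{Reducing Guesswork via Repeated Questions to an Unreliable Oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bob wants to find the value of a random variable $X$ by guessing one symbol at a time. He may first put $n$ adaptive yes/no questions to an oracle, Carole, each of whose answers is wrong with probability $p$. The zigzag question asks whether $X$ has odd rank in the current order of probabilities. For $n=1$, Burin and Shayevitz proved that it minimizes the expected guessing time up to $|1-2p|/4$, and Ardimanov, Shayevitz and Tamo proved that it is exactly optimal. We treat all $n$. Repeating the zigzag is exactly optimal for two questions, and fails to be so for every $n\geq 3$. Its loss against the best adaptive strategy is always below $1/2$, and is $O_p(n^{-1/2})$ uniformly over all distributions and alphabet sizes. This order is sharp for all but finitely many $p$. We also show that an optimal single question can be computed in polynomial time for every binary-input channel.
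\end{abstract}

\section{Introduction and Main Result}

In Massey's guessing game~\cite{massey}, Alice draws a random variable (r.v.) $X$, and Bob names candidates one after another until he hits it. Burin and Shayevitz~\cite{bs} added a third player, Carole, who answers one yes/no question about $X$ in advance and lies with probability $p$. They proved that the \emph{zigzag} question, which separates the symbols of odd and even rank, comes within $|1-2p|/4$ of the least expected guessing time. Ardimanov, Shayevitz and Tamo~\cite{ast} later removed the additive term. Suppose now that Bob may ask $n$ questions. He can apply the zigzag to his current posterior in every round, which amounts to treating each question as if it were the last. Whether this is optimal was left open in~\cite[Remark~4]{bs}. In this paper we answer that question and find the order of the worst-case loss.

A small instance shows that looking ahead can pay. Let $p=1/3$, $n=3$, and let $X$ have distribution $\frac16(2,1,1,1,1)$. The repeated zigzag opens with the set $\{1,3,5\}$ and needs $177/81$ guesses on average. Opening with $\{1,2\}$ and then using the zigzag twice needs only $176/81$ (Example~\ref{ex:small}). One might expect such losses to add up over the rounds, or to scale with the guessing time, which is unbounded. We show that they are bounded by an absolute constant, and even vanish as $n$ grows.

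Here is the formal setting. The r.v.\ $X$ takes values in $\{1,\ldots,N\}$ with probabilities $p_1\geq\cdots\geq p_N>0$. In round $m=1,\ldots,n$, Bob picks a set $A_m$ as a function of the earlier answers, and receives
\begin{align}
Y_m=\ind(X\in A_m)\oplus V_m,
\end{align}
where the $V_m$ are i.i.d.\ $\mathrm{Ber}(p)$ and independent of $X$. The rule $\A$ for picking the sets is a \emph{strategy}. Randomized strategies are mixtures of deterministic ones and need not be considered. After the last answer Bob guesses in descending order of posterior probability, and succeeds at some time $T$. This order minimizes $\E f(T)$ for every nondecreasing $f:\mathbb{N}\to\mathbb{R}$, and we put
\begin{align}
\G_\A(X;f)\dfn\E f(T),\qquad \G^{(n)}_\opt(X;f)\dfn\min_\A\G_\A(X;f).
\end{align}
The \emph{repeated zigzag} takes $A_m$ to be the set of symbols of odd rank in the posterior order given $Y^{m-1}$, with ties broken arbitrarily. Its cost is denoted by $\G^{(n)}_\zz(X;f)$. We omit $f$ when $f(k)=k$, and define the worst-case loss
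\begin{align}
\Delta_n(p)\dfn\sup_X\left(\G^{(n)}_\zz(X)-\G^{(n)}_\opt(X)\right),
\end{align}
where the supremum is over all $N$ and all distributions.

We assume $0<p<1/2$. Flipping the answers exchanges $p$ and $1-p$, the case $p=1/2$ is trivial, and for $p=0$ the repeated zigzag is optimal~\cite[Example~1]{bs}. Write $q=1-p$, $r=p/q$, and
\begin{align}
\theta_n\dfn 2^{-n}\sum_{v,v'\in\{0,1\}^n}\min\{P_{V^n}(v),P_{V^n}(v')\}\in(0,1).
\end{align}

\begin{theorem}[the loss of the repeated zigzag]\label{thm:main}
Let $0<p<1/2$.
\begin{enumerate}[(i)]
\item If $n\leq2$, then $\G^{(n)}_\zz(X;f)=\G^{(n)}_\opt(X;f)$ for every $X$ and every nondecreasing $f$.
\item There is a constant $C_p$ such that for every $n$,
\begin{align}
\Delta_n(p)\leq\min\left\{\frac{1-\theta_n}{2},\ \frac{C_p}{\sqrt n}\right\}.
\end{align}
\item $\Delta_n(p)>0$ for every $n\geq3$.
\item For all but finitely many $p$, there is $c_p>0$ such that $\Delta_n(p)\geq c_p/\sqrt n$ for every $n\geq3$.
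\end{enumerate}
\end{theorem}

Since $(1-\theta_1)/2=(1-2p)/4$, the case $n=1$ of (ii) contains the main theorem of~\cite{bs}. The case $n=1$ of (i) is the main theorem of~\cite{ast}.

The formula behind Theorem~\ref{thm:main} also solves the one-question problem when Carole's lies are not symmetric. Suppose Bob observes $\ind(X\in A)$ through an arbitrary channel $W$ with input alphabet $\{0,1\}$ and a finite output alphabet. Let $\G_A$ be the resulting value of $\E f(T)$, and let $A_\zz$ be the set of odd symbols.

\begin{theorem}[arbitrary binary-input channels]\label{thm:asym}
For every $X$, $W$, nondecreasing $f$ and question $A$,
\begin{align}\label{eq:mid}
\G_{A_\zz}+\G_{\bar A_\zz}\leq\G_A+\G_{\bar A}.
\end{align}
Given rational $p_1,\ldots,p_N$, $W$ and $f(1),\ldots,f(N)$, a question minimizing $\G_A$ can be found in polynomial time.
\end{theorem}

\subsection{Related Work}

The closest work is~\cite{ast}. Besides settling the case of one binary question, it treats a single multiple-choice question. It also gives a polynomial-time algorithm for the binary asymmetric channel when the lying probabilities are sufficiently small. Theorem~\ref{thm:asym} removes that restriction and allows any output alphabet. The lower bound in~\cite{ast} lets Bob guess $X$ and the noise jointly, two guesses at a time. Our benchmark $\G_*$ is the same relaxation with $2^n$ guesses at a time.

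For several noisy questions, it is shown in~\cite[Theorem~5]{bs} that the repeated zigzag has expected guessing time $O(n^2)$ when $X$ is a uniform message of rate below the cutoff rate. By results of Arikan~\cite{arikan} and of Bunte and Lapidoth~\cite{bl}, the guessing time is exponential above that rate, even with feedback. We know of no earlier comparison with the best adaptive strategy that holds for all $X$ when $n\geq2$ and $0<p<1/2$.

Alternating questions have also been used in the adversarial R\'enyi--Ulam game, by Spencer and Winkler~\cite{sw} and by Cooper and Ellis~\cite{ce}. The latter call the dynamics the \emph{liar machine}, and bound its worst-case deviation from a random walk by the methods of Cooper, Doerr, Spencer and Tardos~\cite{cdst}. From~\cite{cdst,ce} we take the bound on alternating sums of unimodal sequences, the $O(1/k)$ estimate in Lemma~\ref{lem:smooth}, and the idea of forcing parities through the initial state. Answering by fair coin flips, and choosing questions that balance the resulting weights, are classical devices in liar games~\cite{berlekamp,spencer}. The rounding step in Theorem~\ref{thm:asym} is the standard one for convex functions of coordinate differences, which belong to the class of $L^\natural$-convex functions~\cite{murota}.

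\subsection{Organization}

Section~\ref{sec:two} expresses the cost through a martingale and proves part (i) of Theorem~\ref{thm:main}. Section~\ref{sec:many} proves parts (ii)--(iv). Section~\ref{sec:add} covers other moments, the cutoff rate, and Theorem~\ref{thm:asym}. Three technical lemmas are proved in the appendix.

\section{One or Two Questions}\label{sec:two}

The tools in this section apply to every $n$. Given a nondecreasing $f$, let
\begin{align}
\Phi(x)\dfn\int_0^xf(\lceil u\rceil)\,du,\qquad x\geq0.
\end{align}
This function is convex, and it is affine between consecutive integers.

\begin{lemma}[Level sets]\label{lem:level}
Let $Y$ be any finite observation, and put $w_y(i)=P_{XY}(i,y)$. The expected cost of guessing in posterior order is
\begin{align}
\sum_y\int_0^\infty\Phi\big(|\{i:w_y(i)>t\}|\big)\,dt.
\end{align}
\end{lemma}
\begin{proof}
The $k$th largest of the numbers $w_y(i)$ is the length of the set of $t>0$ for which at least $k$ of them exceed $t$. Multiply by $f(k)$ and sum over $k$ and $y$.
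\end{proof}

Fix a strategy and an answer string $y\in\{0,1\}^n$. Let $e_i^m$ be the number of the first $m$ answers that are false if $X=i$, so that $w_y(i)=p_iq^nr^{e_i^n}$. To evaluate sums over $y$ we treat the answers as fair coin flips. \emph{From here until Subsection~\ref{sec:asym}, the symbols $\Pr$, $\E$ and $\Var$ refer to $y$ uniform on $\{0,1\}^n$.} Under this law, for each $i$ and any strategy, the increments of $e_i^m$ are i.i.d.\ fair bits.

Let $b_k(j)=2^{-k}\binom kj$ for $j\in\mathbb{Z}$, and $F_k(u)=\sum_{j\leq u}b_k(j)$. Recall that $b_k$ is unimodal and that $\max_jb_k(j)\leq(k+1)^{-1/2}$. For $s>0$, let $\ell_i=\ell_i(s)$ be the largest integer, possibly negative, such that $p_i(2q)^nr^{\ell_i}>s$. Define
\begin{align}
Z(s)\dfn|\{i:2^nw_y(i)>s\}|=\sum_i\ind(e_i^n\leq\ell_i),\qquad \pi_i(s)\dfn F_n(\ell_i),\qquad \mu(s)\dfn\sum_i\pi_i(s).
\end{align}
The mean of $Z(s)$ is $\mu(s)$ for every strategy. Lemma~\ref{lem:level} with $s=2^nt$, followed by Jensen's inequality, gives
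\begin{align}\label{eq:relax}
\G_\A(X;f)=\int_0^\infty\E\,\Phi(Z(s))\,ds\ \geq\ \int_0^\infty\Phi(\mu(s))\,ds\dfn\G_*(X;f).
\end{align}

Fix $s$ and consider the martingale
\begin{align}\label{eq:mart}
Z_m\dfn\E[Z(s)\mid y^m]=\sum_iF_{n-m}(\ell_i-e_i^m),\qquad 0\leq m\leq n.
\end{align}
In round $m$, let $k=n-m$ be the number of later rounds, and put $u_i=\ell_i-e_i^{m-1}$. Let $x_i=1$ for $i\in A_m$ and $x_i=-1$ otherwise. The $i$th term of $Z_m$ is $F_k(u_i)$ if the answer agrees with $i$, and is $F_k(u_i-1)$ otherwise. Hence
\begin{align}\label{eq:D}
Z_m-Z_{m-1}=\pm D_k,\qquad D_k\dfn\frac12\sum_ix_ib_k(u_i),
\end{align}
with the plus sign when $y_m=1$. We call the round \emph{balanced} if $|D_k|\leq2^{-k-1}$.

\begin{lemma}[Balanced rounds]\label{lem:bal}
If all rounds after round $m$ are balanced for every continuation of $y^m$, then $\E[\Phi(Z(s))\mid y^m]=\Phi(Z_m)$.
\end{lemma}
\begin{proof}
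By~\eqref{eq:mart}, the two possible values of $Z_{n-k}$ given $y^{n-k-1}$ lie in $2^{-k}\mathbb{Z}$. In a balanced round they differ by at most $2^{-k}$, so no integer lies strictly between them. Thus $\Phi$ is affine on the segment joining them, whose midpoint is $Z_{n-k-1}$. Apply this to each round.
\end{proof}

\begin{lemma}[Alternation]\label{lem:alt}
In a round that uses the zigzag, $|D_k|\leq\frac12\max_ib_k(u_i)$. In particular, such a round is balanced if $k\leq1$.
\end{lemma}
\begin{proof}
The integer $u_i$ is the largest $u$ with $p_ir^{e_i^{m-1}}(2q)^nr^u>s$, so it is a nondecreasing function of the current posterior probability of $i$. Listed in posterior order, the numbers $b_k(u_i)$ therefore form a unimodal sequence. For every $t$, the set $\{i:b_k(u_i)>t\}$ is an interval in this order, and the alternating signs $x_i$ sum to $0$ or $\pm1$ over it. Integrating over $0\leq t<\max_ib_k(u_i)$ proves the bound. Finally, $\max_jb_k(j)=2^{-k}$ for $k=0,1$.
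\end{proof}

For $n\leq2$, the last two lemmas show that the repeated zigzag attains equality in~\eqref{eq:relax}. This proves Theorem~\ref{thm:main}(i).

\section{Many Questions}\label{sec:many}

In this section $f(k)=k$, so that $\Phi(x)=\frac12\big(x^2+x+\{x\}(1-\{x\})\big)$, where $\{x\}$ is the fractional part. For an integer-valued r.v.\ $U$ with mean $u$, define its \emph{excess} as
\begin{align}
\ex(U)\dfn\Var U-\{u\}(1-\{u\})=\E\big[(U-\lfloor u\rfloor)(U-\lfloor u\rfloor-1)\big].
\end{align}
It lies between $0$ and $\Var U$, and is unchanged when an integer is added to $U$. For $U\geq0$ we have $\E\Phi(U)=\Phi(u)+\frac12\ex(U)$, and so
\begin{align}\label{eq:gap}
\G_\A(X)-\G_*(X)=\frac12\int_0^\infty\ex(Z(s))\,ds.
\end{align}

\subsection{The Upper Bounds}\label{sec:upper}

Let Bob use the repeated zigzag. Martingale increments are orthogonal, so Lemma~\ref{lem:alt} gives
\begin{align}\label{eq:var}
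\Var Z(s)=\sum_{k=0}^{n-1}\E D_k^2\leq\sum_i\sum_{k=0}^{n-1}\frac14\E\,b_k(u_i)^2=\sum_i\pi_i(1-\pi_i),
\end{align}
where $u_i$ is taken in round $n-k$. The last equality is the same orthogonal decomposition, applied to the single indicator $\ind(e_i^n\leq\ell_i)$.

Note that $\pi_i(s)$ is the fraction of strings $v$ with $2^np_iP_{V^n}(v)>s$. Consequently,
\begin{align}\label{eq:ints}
\int_0^\infty\pi_i\,ds=p_i,\qquad\int_0^\infty\pi_i^2\,ds=p_i\theta_n.
\end{align}
Combining~\eqref{eq:gap}--\eqref{eq:ints}, we obtain
\begin{align}\label{eq:half}
\G^{(n)}_\zz(X)-\G_*(X)\leq\frac{1-\theta_n}{2}.
\end{align}

The right side of~\eqref{eq:var} is the variance that independent random questions would produce. The zigzag has the further property that $|D_k|\leq1/2$, however many symbols there are. To exploit this, put
\begin{align}
\beta_m\dfn\max_j\binom mjp^jq^{m-j},\qquad\kappa\dfn\frac{\beta_n}{1-r},\qquad\gamma\dfn\frac{(\sqrt p+\sqrt q)^2}{2}<1.
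\end{align}
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:tilt}
For every $X$ and $s>0$ we have $s\mu(s)\leq\kappa$. Under the repeated zigzag, also $s\,\E D_k^2\leq\beta_{n-k-1}\gamma^k$ for $0\leq k<n$.
\end{lemma}

For $s>\kappa$ we have $\mu<1$, and~\eqref{eq:var} gives $\ex(Z(s))\leq\mu-\mu(1-\mu)\leq\kappa^2/s^2$. For $s\leq\kappa$ we use
\begin{align}
\ex(Z(s))\leq\sum_{k=0}^{n-1}\min\left\{\frac14,\frac{\beta_{n-k-1}\gamma^k}{s}\right\}\leq\frac12\sum_{k=0}^{n-1}\sqrt{\frac{\beta_{n-k-1}\gamma^k}{s}}.
\end{align}
Integration yields
\begin{align}\label{eq:decay}
\G^{(n)}_\zz(X)-\G_*(X)\leq\frac\kappa2+\frac12\sum_{k=0}^{n-1}\sqrt{\kappa\beta_{n-k-1}\gamma^k}.
\end{align}
By Stirling's formula, $\beta_m=O_p((m+1)^{-1/2})$. Since $(n-k)(k+1)\geq n$, the $k$th summand is $O_p(n^{-1/2}(k+1)^{1/4}\gamma^{k/2})$, and the right side of~\eqref{eq:decay} is $O_p(n^{-1/2})$. As $\G_*\leq\G^{(n)}_\opt$, the bounds~\eqref{eq:half} and~\eqref{eq:decay} prove Theorem~\ref{thm:main}(ii).

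\subsection{Lattice Formulation}

For the lower bounds we must exhibit strategies that beat the zigzag. We use \emph{lattice distributions}, namely those of the form $p_i=cr^{d_i}$ with integers $d_i\geq0$. The \emph{level} of $i$ after $m$ rounds is $d_i+e_i^m$, so a smaller level means a larger posterior probability. Let $\nu^m_\ell$ be the number of symbols at level $\ell$, and let $S^m_\ell=\sum_{j\leq\ell}\nu^m_j$. For sequences indexed by $\mathbb{Z}$, write
\begin{align}
(BS)_\ell=\tfrac12(S_\ell+S_{\ell-1}),\qquad(\nabla S)_\ell=S_\ell-S_{\ell-1}.
\end{align}

The question in round $m$ affects these counts only through the sums $\sigma_\ell$ of the signs $x_i$ over the symbols at each level $\ell$. Any integers with $|\sigma_\ell|\leq\nu_\ell^{m-1}$ and $\sigma_\ell\equiv\nu_\ell^{m-1}\pmod2$ can be realized. Exactly $(\nu^{m-1}_\ell\pm\sigma_\ell)/2$ symbols stay at level $\ell$, and the others move to level $\ell+1$. Thus
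\begin{align}\label{eq:dyn}
S^m=BS^{m-1}\pm\sigma/2.
\end{align}
The zigzag has $\sigma=\nabla\varepsilon$, where $\varepsilon_\ell\in\{0,1\}$ is the parity of $S^{m-1}_\ell$.

We have $Z(s)=S^n_\ell$ for $c(2q)^nr^{\ell+1}\leq s<c(2q)^nr^\ell$. For these $s$, which we refer to as level $\ell$,
\begin{align}\label{eq:Dlat}
Z_m=(B^{n-m}S^m)_\ell,\qquad D_k=2^{-k-1}\sum_{j=0}^k\binom kj\sigma_{\ell-j}.
\end{align}
A round is therefore balanced at level $\ell$ exactly when the last sum is $0$ or $\pm1$.

Let $\ex_m$ denote the excess of the conditional law given $y^m$. Suppose $\A$ follows the zigzag for the first $m$ rounds. Write $\tilde S$ for its counts and $S$ for those of the repeated zigzag. Then $S^n$ and $\tilde S^n$ have the same conditional mean given $y^m$, and~\eqref{eq:relax} gives
\begin{align}\label{eq:compare}
\G^{(n)}_\zz(X)-\G_\A(X)=\omega\sum_{\ell\geq0}r^\ell\,\E\big[\ex_m(S^n_\ell)-\ex_m(\tilde S^n_\ell)\big],\qquad\omega\dfn\tfrac12c(2q)^n(1-r).
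\end{align}
The weights $r^\ell$ decay geometrically, so Bob gains by moving excess to distant levels.

\subsection{Strict Suboptimality}

\begin{example}\label{ex:small}
The instance in the introduction has $r=1/2$, $c=1/3$ and $\nu^0=(1,4)$. The last two rounds are balanced under both strategies. Hence the cost is $\frac{32}{81}\sum_{\ell\geq0}2^{-\ell}\,\E\Phi((B^2S^1)_\ell)$. For the opening $\{1,3,5\}$, the sequence $4B^2S^1$ is $(1,5,12,18,20,20,\ldots)$ or $(0,3,11,18,20,20,\ldots)$, according to the answer. For $\{1,2\}$ it is $(1,4,10,17,20,20,\ldots)$ or $(0,4,13,19,20,20,\ldots)$. The costs are $177/81$ and $176/81$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Put $m=n-3$, and choose $J\geq2$ with $2r^{J+1}/(1-r)<r/16$. Let $g(z)=1+g_1z+\cdots+g_Jz^J$ and $\sum_\ell\nu_\ell z^\ell=g(z)(1+z)^m$. Choosing the nonnegative integers $g_1,\ldots,g_J$ in turn, we can ensure that $\nu_1\equiv4\pmod8$ and that $\nu_2,\ldots,\nu_J$ are positive and even. Note that $\nu_0=1$.

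Let $X$ be the lattice distribution whose level counts are the coefficients of $2^mg(z)$. In each of the first $m$ rounds all counts are even, and the zigzag halves every level. Thus $\nu^m=\nu$ for all answers.

In the next round the zigzag has $\sigma_0=1$ and $\sigma_1=0$, so $D_2=1/4$ at level $1$. The conditional mean of $S^n_1$ is the integer $(\nu_1+4)/8$. Therefore $\ex_m(S_1^n)\geq1/16$.

Let $\A$ use instead $\sigma_0=1$, $\sigma_\ell=2(-1)^\ell$ for $1\leq\ell\leq J$, and $\sigma_\ell\in\{0,1\}$ of the required parity for $\ell>J$. It then ends with two zigzag rounds. For $\ell=0,\ldots,J$, the sums $\sigma_\ell+2\sigma_{\ell-1}+\sigma_{\ell-2}$ are $1,0,-1,0,\ldots,0$. So the last three rounds are balanced at these levels, and $\ex_m(\tilde S^n_\ell)=0$ by Lemma~\ref{lem:bal}. At every other level, $|D_2|\leq1$, $|D_1|\leq1/4$ and $|D_0|\leq1/2$, so $\ex_m(\tilde S^n_\ell)\leq2$. By the choice of $J$, the right side of~\eqref{eq:compare} is positive.
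\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(iv) (the matching lower bound)}

To obtain a loss of order $n^{-1/2}$ we use a uniform $X$, and we can no longer prescribe the counts. We will prescribe only their means modulo $8$. This turns out to force some excess in the last $L$ rounds, for an absolute constant $L$. We then show that Bob can move this excess to distant levels. The first ingredient is proved in the appendix.

\begin{lemma}[Smoothness]\label{lem:smooth}
For a lattice distribution under the repeated zigzag, all $\ell$ and all $0\leq d\leq m\leq n$,
\begin{align}
\Var\big(\E[\nu^m_\ell\mid y^{m-d}]\big)\leq\frac{32}{d+1},\qquad\Var\big(\nu^m_\ell\mid y^{m-d}\big)\leq32.
\end{align}
\end{lemma}

Fix $\delta=10^{-6}$, $K=10^6+51$, and an integer $L\geq3$ with $K\sqrt{32/(L-2)}\leq\delta/2$.

\begin{lemma}[Forced excess]\label{lem:forced}
Consider a lattice distribution under the repeated zigzag, with $n\geq L$. Suppose that for some $h$,
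\begin{align}\label{eq:pattern}
\E S^{n-3}_{h+j}\ \text{ is within $\delta$ of }\ (-1)^j\binom j2+j\delta\ \text{ modulo }8,\qquad0\leq j\leq K.
\end{align}
Then with probability at least $1/2$, there is $0\leq j\leq K$ such that $\ex_{n-L}(S^n_{h+j})\geq\delta$.
\end{lemma}
\begin{proof}
Write $S_j=S^{n-3}_{h+j}$. Choose integers $P_j\equiv(-1)^j\binom j2\pmod8$ with $|\E S_j-P_j-j\delta|\leq\delta$. The operator $B^3$ annihilates the sequence $(-1)^j\binom j2$, so $(B^3P)_j$ is an integer for $3\leq j\leq K$. The parities of $P_j$ follow the periodic pattern $0,0,1,1$.

Put $\xi_j=\E[S_j\mid y^{n-L}]-\E S_j$. By Lemma~\ref{lem:smooth} with $d=L-3$, the sum $\sum_{j=1}^K|\xi_j-\xi_{j-1}|$ has mean at most $\delta/2$. It is therefore at most $\delta$ with probability at least $1/2$. Fix a history $y^{n-L}$ for which this holds, and condition on it for the rest of the proof. Suppose, for a contradiction, that all the excesses in the statement are below $\delta$.

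Choose integers $z$ and $0\leq j_0\leq10^6$ with $|\xi_0+j_0\delta-z|\leq\delta$. Let $I=\{j_0,\ldots,j_0+51\}$ and $I'=\{j_0+3,\ldots,j_0+51\}$. Define the integer-valued r.v.s
\begin{align}
R_j=S_j-P_j-z\quad(j\in I),\qquad U_j=S^n_{h+j}-(B^3P)_j-z\quad(j\in I').
\end{align}
Then $|\E R_j|\leq3\delta+51\delta=54\delta$. Since $\E[U_j\mid y^{n-3}]=(B^3R)_j$, also $|\E U_j|\leq54\delta$. For a mean in $(-1,1)$, the definition of the excess gives $\E U_j^2=\ex(U_j)+|\E U_j|$. Hence $\Pr(U_j\neq0)\leq55\delta$. Consider two properties of the longer history $y^{n-3}$:
\begin{enumerate}[(a)]
\item All eight of its continuations have $U_j=0$ for every $j\in I'$.
\item $|(\nabla R)_j|\leq21$ for $j=j_0+1,\ j_0+26,\ j_0+51$.
\end{enumerate}
Property (a) fails with probability at most $8\cdot49\cdot55\delta<1/4$. Each $(\nabla R)_j$ has mean in $(-1,1)$, and variance at most $32$ by Lemma~\ref{lem:smooth}. By Chebyshev's inequality, (b) fails with probability at most $3\cdot32/400<1/4$. So some history has both properties, and we fix one.

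By (a), $B^3R$ vanishes on $I'$. Hence $Q(j)=(-1)^jR_j$ has vanishing third differences, and agrees on $I$ with an integer-valued polynomial of degree at most two. The integer-valued polynomial $Q(j)+Q(j-1)=(-1)^j(\nabla R)_j$ has the same degree. Its second difference with step $25$ is a multiple of $625$, and has absolute value at most $84$ by (b). So the degree is at most one. Its first difference with step $50$ is then a multiple of $50$ of absolute value at most $42$. So $Q$ is constant.

It follows that $R_j$ has constant parity on $I$. Thus, for some $j\in I'$, the parities of $S_{j-3},\ldots,S_j$ are $0,0,1,1$. By~\eqref{eq:Dlat}, the zigzag in round $n-2$ has, at level $\ell=h+j$,
\begin{align}
D_2=\tfrac18(\varepsilon_\ell+\varepsilon_{\ell-1}-\varepsilon_{\ell-2}-\varepsilon_{\ell-3})=\tfrac14.
\end{align}
So $S^n_{h+j}$ is not the same for all continuations, which contradicts (a).
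\end{proof}

\begin{lemma}[Repair]\label{lem:repair}
Let $H_j=(2j+2)^L$. Suppose that after a given history, $\nu^{n-L}_{h+j}\geq3^LH_j$ for $0\leq j\leq J$. Then Bob can play the last $L$ rounds so that his final counts $\tilde S^n_\ell$ equal those of the repeated zigzag for $\ell<h$, and
\begin{align}
\ex_{n-L}(\tilde S^n_\ell)=0\quad(h\leq\ell\leq h+J),\qquad\ex_{n-L}(\tilde S^n_\ell)\leq LH_J^2\quad(\ell>h+J).
\end{align}
\end{lemma}
\begin{proof}
Consider a round with $k<L$ later rounds. At levels $\ell<h$, use the zigzag values of $\sigma_\ell$. By~\eqref{eq:dyn}, these levels then evolve exactly as under the repeated zigzag. For $\ell=h,\ldots,h+J$ in turn, choose an integer $\sigma_\ell$ of the required parity such that $\sum_j\binom kj\sigma_{\ell-j}\in\{0,1\}$. For $\ell>h+J$, choose $\sigma_\ell\in\{0,1\}$ of the required parity.

We check that these values can be realized. Since $|\sigma_\ell|\leq1$ for $\ell<h$, the first $J+1$ coefficients of $(1+z)^k\sum_{j\geq0}\sigma_{h+j}z^j$ have absolute value at most $2^k$. Multiplying by the power series $(1+z)^{-k}$ gives
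\begin{align}
|\sigma_{h+j}|\leq2^k\binom{j+k}{k}\leq H_j,\qquad0\leq j\leq J.
\end{align}
If level $h+j$ holds $\nu\geq3H_j$ symbols, this value is realizable, and at least $(\nu-H_j)/2\geq\nu/3$ symbols stay there. By induction, the construction can be carried out in all $L$ rounds.

Every round is balanced at levels $h,\ldots,h+J$, so the excess there is zero by Lemma~\ref{lem:bal}. At any level, $|D_k|\leq H_J/2$ by~\eqref{eq:Dlat}, so the conditional variance is at most $LH_J^2$.
\end{proof}

The last lemma, also proved in the appendix, is the only source of exceptional values of $p$.

\begin{lemma}\label{lem:torus}
Let $O$ be a nonempty open subset of $(\mathbb{R}/8\mathbb{Z})^{K+1}$. For all but finitely many $\lambda>0$, there are arbitrarily large $a$ with $(a,a\lambda,\ldots,a\lambda^K)\in O$.
\end{lemma}

We now prove part (iv). Let $O$ be the set of points whose $j$th coordinate is at distance less than $\delta$ from $(-1)^j\binom j2+j\delta$, for $0\leq j\leq K$. This set does not depend on $p$. Hence, for all but finitely many $p$, we can fix $a$ such that $(ar^{-j})_{j=0}^K\in O$ and
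\begin{align}\label{eq:a}
a(1-r)r^{-j}>3^LH_j+20(j+1)\qquad\text{for all }j\geq0.
\end{align}
Next fix $J\geq K$ so large that
\begin{align}
\eta\dfn\frac{\delta r^K}{4}-\frac{LH_J^2r^{J+1}}{1-r}>0.
\end{align}
Both choices are possible because $H_j$ is a polynomial in $j$.

Let $h=\lfloor pn\rfloor$, and let $X$ be uniform on $N=\lceil a/F_{n-3}(h)\rceil$ symbols, all at level $0$. Since $F_{n-3}(h)\to0$ as $n\to\infty$, we have $NF_{n-3}(h)\to a$. For $m=n-O(1)$ and $\ell=h+O(1)$,
\begin{align}
\frac{b_m(\ell-1)}{b_m(\ell)}=\frac{\ell}{m-\ell+1}\to r,\qquad\frac{b_{m-1}(\ell)}{b_m(\ell)}=\frac{2(m-\ell)}{m}\to2q.
\end{align}
The first ratio is increasing in $\ell$, so dominated convergence gives $F_m(\ell)/b_m(\ell)\to1/(1-r)$. For fixed $j$, it follows that
\begin{align}
\E S^{n-3}_{h+j}&=NF_{n-3}(h+j)\to ar^{-j},\label{eq:lim1}\\
\E\nu^{n-L}_{h+j}&=Nb_{n-L}(h+j)\to a(1-r)(2q)^{L-3}r^{-j}\geq a(1-r)r^{-j}.\label{eq:lim2}
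\end{align}

Let $n$ be large. By~\eqref{eq:lim1}, condition~\eqref{eq:pattern} holds. By~\eqref{eq:a}, \eqref{eq:lim2}, Lemma~\ref{lem:smooth} and Chebyshev's inequality, the hypothesis of Lemma~\ref{lem:repair} fails with probability at most $\sum_{j\geq0}32/(400(j+1)^2)<1/4$.

Let $\A$ follow the zigzag for $n-L$ rounds. It then applies Lemma~\ref{lem:repair} if its hypothesis holds, and continues with the zigzag otherwise. With probability at least $1/4$, the repair is applied and the conclusion of Lemma~\ref{lem:forced} holds as well. Hence~\eqref{eq:compare}, with $c=1/N$, gives
\begin{align}
\G^{(n)}_\zz(X)-\G_\A(X)\geq\eta\,\omega r^h=\frac{\eta(1-r)}{2Nb_n(h)}\binom nhp^hq^{n-h}.
\end{align}
Here $Nb_n(h)\to a(1-r)(2q)^{-3}$, and $\binom nhp^hq^{n-h}\sim(2\pi pqn)^{-1/2}$. Thus $\liminf_n\sqrt n\,\Delta_n(p)>0$. Part (iii) covers the finitely many remaining $n\geq3$, and Theorem~\ref{thm:main} is proved.

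\section{Additional Results}\label{sec:add}

\subsection{Other Moments}

Suppose $0\leq f(k+1)-f(k)\leq1$ for all $k$. Then $k-f(k)$ is nondecreasing too. Both sides of~\eqref{eq:relax} are linear in $f$, so applying that inequality to $k-f(k)$ gives
\begin{align}
\G^{(n)}_\zz(X;f)-\G_*(X;f)\leq\G^{(n)}_\zz(X)-\G_*(X).
\end{align}
The bounds of Theorem~\ref{thm:main}(ii) therefore hold for every such $f$. This includes all moments of order at most one, and the probability of failing within any given number of guesses. For higher moments, the loss in the $L^\rho$ norm of the guessing time also vanishes uniformly in $X$.

\begin{proposition}
Let $f(k)=k^\rho$ with $\rho\geq1$, and put $\Lambda=(1+\ln n)^{(\rho+1)/2}$. Then for every $X$,
\begin{align}
\G^{(n)}_\zz(X;f)^{1/\rho}\leq\G^{(n)}_\opt(X;f)^{1/\rho}+O_{p,\rho}\big(\Lambda\,n^{-1/(\rho+1)}\big).
\end{align}
\end{proposition}
\begin{proof}
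Write $Z=Z(s)$ and $D=|Z-\mu|$. Lemma~\ref{lem:alt} gives $D_k^2\leq1/(4(k+1))$. By the Azuma--Hoeffding inequality, $\Pr(D\geq x)\leq2\exp(-2x^2/(1+\ln n))$. Thus $\E D^t=O_t((1+\ln n)^{t/2})$ for every $t>0$.

If $\mu\leq1$, then $\Phi(\mu)=\mu$, and $\Pr(Z\geq2)\leq\E Z(Z-1)\leq\mu^2$ by~\eqref{eq:var}. H\"older's inequality gives
\begin{align}
\E\Phi(Z)-\Phi(\mu)\leq\E\big[Z^{\rho+1}\ind(Z\geq2)\big]\leq\mu^{3/2}\big(\E Z^{4(\rho+1)}\big)^{1/4}=O_\rho(\Lambda\mu^{3/2}).
\end{align}
By Lemma~\ref{lem:tilt}, the integral of $\mu^{3/2}$ over these $s$ is at most $3\kappa$.

If $\mu>1$, then
\begin{align}
\Phi(Z)-\Phi(\mu)-\lceil\mu\rceil^\rho(Z-\mu)\leq\rho D(D+1)(\mu+D+1)^{\rho-1}\leq\rho\mu^{\rho-1}(D+2)^{\rho+1},
\end{align}
so $\E\Phi(Z)-\Phi(\mu)=O_\rho(\Lambda\mu^{\rho-1})$. These $s$ lie in $(0,\kappa)$. Write $\G_*=\G_*(X;f)$. Since $\Phi(x)\geq x^{\rho+1}/(\rho+1)$, H\"older's inequality gives
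\begin{align}
\int_{\mu>1}\mu^{\rho-1}\,ds\leq\kappa^{2/(\rho+1)}\big((\rho+1)\G_*\big)^{(\rho-1)/(\rho+1)}.
\end{align}

Finally, $\G_*\geq\int_0^\infty\mu\,ds=1$ and $\kappa=O_p(n^{-1/2})$. Hence $g\dfn\G^{(n)}_\zz(X;f)-\G_*$ is $O_{p,\rho}(\Lambda n^{-1/(\rho+1)}\G_*^{1-1/\rho})$. The claim follows from $(\G_*+g)^{1/\rho}\leq\G_*^{1/\rho}+g\,\G_*^{1/\rho-1}$.
\end{proof}

\subsection{Cutoff Rate with Feedback}

A strategy for a uniform $X$ is a feedback code for the binary symmetric channel, whose cutoff rate is $R_0=-\log_2\gamma$~\cite{arikan}. The following corollary replaces the $O(n^2)$ bound of~\cite[Theorem~5]{bs} by a bound that tends to one exponentially fast.

\begin{corollary}
If $X$ is uniform on $N$ symbols, then
\begin{align}
\frac{1+N\theta_n}{2}\leq\G^{(n)}_\opt(X)\leq\G^{(n)}_\zz(X)\leq1+\frac{(N-1)\theta_n}{2}.
\end{align}
In particular, $\G^{(n)}_\zz(X)\leq1+2^{-n(R_0-R)-1}$ when $N\leq2^{nR}$.
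\end{corollary}
\begin{proof}
By~\eqref{eq:ints}, $\int\mu\,ds=1$ and $\int\mu^2\,ds=N\theta_n$. Since $\Phi(Z)=(Z+Z^2)/2$, every strategy has cost $\frac12(1+N\theta_n+\int\Var Z(s)\,ds)$. The last integral is nonnegative, and for the zigzag it is at most $1-\theta_n$ by~\eqref{eq:var}. Bounding each minimum in $\theta_n$ by a geometric mean gives $\theta_n\leq\gamma^n$.
\end{proof}

\subsection{Asymmetric Lies}\label{sec:asym}

Without symmetry, the loss of the zigzag can be linear in $N$, already for one question.

\begin{example}
Let $W(0|0)=1$ and $W(0|1)=W(1|1)=1/2$. Let $X$ have $m$ symbols of probability $2/(3m)$ and $m$ symbols of probability $1/(3m)$, where $4$ divides $m$. The expected guessing time equals $1+\sum_y\sum_{i<j}\min\{w_y(i),w_y(j)\}$. Compared with asking nothing, each pair $i\in A$, $j\notin A$ thus saves $\min\{p_i,p_j\}-\min\{p_i/2,p_j\}$. If $A$ contains fractions $x$ and $x'$ of the two groups, the total saving is $\frac m3\big(x(1-x)+\frac12x'(2-x-x')\big)$. The zigzag and its complement have $x=x'=1/2$. Taking $x=1/2$ and $x'=3/4$ is better by $m/96$.
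\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Describe $A$ by its prefix counts $c_k=|A\cap\{1,\ldots,k\}|$. Questions then correspond to the integer points of
\begin{align}
\mathcal{P}=\{c\in\mathbb{R}^{N+1}:c_0=0,\ 0\leq c_k-c_{k-1}\leq1\text{ for }1\leq k\leq N\}.
\end{align}
For an output $y$ and $t>0$, let $j=|\{i:p_iW(y|1)>t\}|$ and $k=|\{i:p_iW(y|0)>t\}|$. Both sets are prefixes, so exactly $c_j+k-c_k$ symbols have $w_y(i)>t$. By Lemma~\ref{lem:level},
\begin{align}
\G_A=\Psi(c)\dfn\sum_{(j,k)\neq(0,0)}\lambda_{jk}\,\Phi(k+c_j-c_k).
\end{align}
Here $\lambda_{jk}\geq0$ is the length of the set of $t$ that produce the pair $(j,k)$, summed over $y$. These coefficients do not depend on $A$, and are found by sorting the numbers $p_iW(y|x)$. On $\mathcal{P}$, all arguments of $\Phi$ lie in $[0,N]$, and $\Psi$ is convex.

For $c\in\mathcal{P}$ and $u$ uniform on $[0,1)$, put $c^u_k=\lfloor c_k+u\rfloor$. Each difference $c^u_j-c^u_k$ is the floor or the ceiling of $c_j-c_k$, and has mean $c_j-c_k$. Thus $c^u$ is an integer point of $\mathcal{P}$. Since $\Phi$ is affine between consecutive integers,
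\begin{align}\label{eq:round}
\Psi(c)=\int_0^1\Psi(c^u)\,du.
\end{align}

The prefix counts of $A$ and $\bar A$ always have the midpoint $c_k=k/2$. Its roundings are $A_\zz$ and $\bar A_\zz$, each with probability $1/2$. Convexity and~\eqref{eq:round} now give~\eqref{eq:mid}.

The function $\Psi$ is a sum of $O(N^2)$ terms, each a maximum of $N$ affine functions. A minimizer $c$ over $\mathcal{P}$ can therefore be found by a linear program of polynomial size. By~\eqref{eq:round}, $c^u$ is a minimizer for almost every $u$. As $c^u_k=\lfloor c_k\rfloor$ for all small $u$, the question $A=\{k:\lfloor c_k\rfloor>\lfloor c_{k-1}\rfloor\}$ is optimal.
\end{proof}

\section{Discussion}

The repeated zigzag is optimal for all distributions exactly when there are at most two questions. Beyond that, planning ahead saves less than half a guess, and $O_p(n^{-1/2})$ guesses for large $n$. The zigzag achieves this without knowing $n$ in advance.

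Some questions remain. Our matching lower bound excludes finitely many values of $p$, for which we prove only that the loss is positive. We have not optimized $c_p$ and $C_p$, and we do not know the value of $\sup_{n,p}\Delta_n(p)$, which lies between $1/81$ and $1/2$. We also do not know whether an exactly optimal strategy can be computed efficiently for three or more questions, or for several questions over an asymmetric channel.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
We use $s<p_i(2q)^nr^{\ell_i}$ and $(2q)^mr^jb_m(j)=\binom mjp^jq^{m-j}\leq\beta_m$. First,
\begin{align}
s\pi_i\leq p_i\sum_{j\leq\ell_i}r^{\ell_i-j}(2q)^nr^jb_n(j)\leq\frac{p_i\beta_n}{1-r}.
\end{align}
Summing over $i$ gives $s\mu\leq\kappa$. Next, put $m=n-k-1$. In round $n-k$ we have $\Pr(u_i=j)=b_m(\ell_i-j)$, and so
\begin{align}
s\,\E\,b_k(u_i)^2&\leq2qp_i\sum_j\big[(2q)^mr^{\ell_i-j}b_m(\ell_i-j)\big]\big[(2q)^kr^jb_k(j)^2\big]\\
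&\leq2qp_i\beta_m2^{-k}\sum_j\binom kj^2p^jq^{k-j}\\
&\leq2qp_i\beta_m2^{-k}\bigg(\sum_j\binom kjp^{j/2}q^{(k-j)/2}\bigg)^2=2qp_i\beta_m\gamma^k.
\end{align}
By Lemma~\ref{lem:alt}, $D_k^2\leq\frac14\sum_ib_k(u_i)^2$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
By~\eqref{eq:dyn}, the conditional mean of $\nu^m_\ell=(\nabla S^m)_\ell$ changes in round $m-k$ by $\pm\frac12(\nabla^2B^k\varepsilon)_\ell$, where $\varepsilon$ is a sequence of zeros and ones. The operator $B^k$ is convolution with $b_k$, and unimodality gives $\|\nabla b_k\|_1=2\max_jb_k(j)\leq2(k+1)^{-1/2}$. The change is therefore bounded in absolute value by
\begin{align}
\tfrac12\|\nabla^2b_k\|_1\leq\tfrac12\|\nabla b_{\lfloor k/2\rfloor}\|_1\|\nabla b_{\lceil k/2\rceil}\|_1\leq\frac4{k+1}.
\end{align}
By orthogonality, the two variances are at most $\sum_{k\geq d}16/(k+1)^2\leq32/(d+1)$ and $\sum_{k<d}16/(k+1)^2\leq32$, respectively.
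\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:torus}]
Take a continuous real function on the torus that equals $-2$ outside $O$ and has mean $2$. Approximate it uniformly, to within $1$, by a real trigonometric polynomial $\tau$. Then $\tau$ is negative outside $O$, and its constant term is positive. Each of its finitely many nonzero frequencies $(m_0,\ldots,m_K)$ defines a nonzero polynomial $\sum_jm_j\lambda^j$. Exclude the roots of these polynomials. For any other $\lambda$, the average of $\tau(a,a\lambda,\ldots,a\lambda^K)$ over $a\in[t,2t]$ tends to the constant term as $t\to\infty$. So for every large $t$, some $a\in[t,2t]$ gives a point of $O$.
\end{proof}

\end{document}
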